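\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\calH}{\mathcal H}
\newcommand{\calE}{\mathcal E}
\newcommand{\calB}{\mathcal B}
\newcommand{\calX}{\mathcal X}
\newcommand{\calN}{\mathcal N}
\newcommand{\ACE}{\mathcal{ACE}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of generic uniqueness]{A short proof of generic uniqueness for expanders with vanishing relative entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deruelle and Schulze proved that two distinct expanders of mean curvature flow coming out of a generic cone have non-zero relative entropy. We give a short proof. If the two expanders are cut off along common normal segments, a single boundary flux formula yields both the existence of the relative entropy and its differential. No Jacobi fields or second variations are needed, and the cone need only be of class $C^{2,\alpha}$.
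\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset\mathbb S^n$, $n\ge2$, be a closed hypersurface and let $\mathcal C(\Gamma)\subset\R^{n+1}$ be the cone over it. A properly embedded hypersurface $\Sigma$ is an \emph{expander} if
\begin{equation}\label{eq:exp}
\mathbf H=\frac{x^\perp}{2}.
\end{equation}
When $\Sigma$ is asymptotic to $\mathcal C(\Gamma)$, the family $\sqrt t\,\Sigma$ is a mean curvature flow coming out of this cone. Equation \eqref{eq:exp} is the Euler--Lagrange equation of the entropy
\[
\calE(K)=\int_K e^{|x|^2/4}\,d\calH^n,
\]
which is infinite on $\Sigma$. Two expanders $\Sigma_0,\Sigma_1$ with the same cone can still be compared through their \emph{relative entropy}
\begin{equation}\label{eq:rel}
\calE_{\Sigma_0,\Sigma_1}=\lim_{R\to\infty}\big(\calE(\Sigma_1\cap B_R)-\calE(\Sigma_0\cap B_R)\big).
\end{equation}
Deruelle and Schulze \cite{DS} showed that this limit exists and used it to prove the following.

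\begin{theorem}[Generic uniqueness, informal version]
Outside a set of cones of first category, distinct expanders with the same asymptotic cone have non-zero relative entropy, and at most one of them is locally entropy minimising.
\end{theorem}

The precise statement is Theorem \ref{thm:main}. It is \cite[Theorem 4.1]{DS}, with the assumption $k\geq5$ on the regularity $C^{k,\alpha}$ of the cone relaxed to $k\ge2$.

Some genericity is natural here, since a cone may be resolved by several expanders \cite{AIC,Ilm}. The model for the theorem is White's work on minimal surfaces \cite[Section 7]{White}, and Deruelle \cite{Der} proved an analogue for the harmonic map flow. Bernstein and Wang \cite{BW22}, following a suggestion of Ilmanen, later developed the relative entropy for rough hypersurfaces trapped between two expanders with a fixed $C^2$ cone. Chen \cite{Chen} uses a variant adapted to normal graphs.

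Like \cite{DS}, we follow White's strategy: we show that the relative entropy of two branches of expanders is a $C^1$ function of the cone, with non-zero differential. We also use the same two outside results, the structure theorem of Bernstein--Wang \cite{BW21} and the unique continuation theorem of Bernstein \cite{Ber}. Neither concerns the relative entropy. Everything between these inputs and the conclusion, which is the bulk of \cite{DS}, is proved here by a shorter route with two ingredients.

The first is the choice of truncation. Let $u$ be the signed distance from $\Sigma_1$ to $\Sigma_0$. To differentiate \eqref{eq:rel} as it stands, one must control how $u$ varies with the cone, to a precision that beats the weight $e^{|x|^2/4}$. In \cite{DS} this is done by comparing Jacobi fields on the two expanders. We instead cut $\Sigma_0$ along the nearest point projection of $\Sigma_1\cap\partial B_R$. The variation of $u$ then moves the boundary of $\Sigma_0$ orthogonally to its conormal, and so drops out of the first variation. Varying $R$ in the resulting formula also shows that the limit \eqref{eq:rel} exists.

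The second is that $\hat u=|x|^{n+1}e^{|x|^2/4}u$, viewed on $\sqrt t\,\Sigma_1$, solves a \emph{backward} heat equation for which spatial infinity is the final time. One interior parabolic estimate gives its gradient bound, its trace at infinity, and the continuous dependence of this trace on the cone. This replaces the Bernstein--Shi estimates of \cite{DS}. Their second derivative bound for $\hat u$ is not needed, and we do not prove it.

Several steps are borrowed. The barrier argument is that of \cite{DS}, with a barrier like the one in \cite[Proposition 2.1]{BW22}. Conjugating the expander operator into the shrinker operator, a form of Appell's transformation, is done in \cite{Ber}. Parabolic theory has been applied to self-similar conical ends in \cite{Wang,BW21,CS}. Formula \eqref{eq:dE} and the ribbon comparison for minimisers are due to \cite{DS}.

Section \ref{sec:prelim} states the two outside results and proves the pointwise estimates. Section \ref{sec:ent} treats the relative entropy, and Section \ref{sec:gen} proves the theorem.

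\section{Preliminaries}\label{sec:prelim}

Throughout, $r=|x|$ and $w=w(r)=r^{-n-1}e^{-r^2/4}$. We fix $k\ge2$, $\alpha\in(0,1)$ and a link $\Gamma$ of class $C^{k,\alpha}$.

\subsection{The space of expanders}
We use the setting of \cite[Section 3]{BW21}. Fix a model $M$, a $C^{k,\alpha}_*$-asymptotically conical hypersurface with link $\Gamma$, and identify its end with that of $\mathcal C(\Gamma)$. Put
\[
\calX=C^{k,\alpha}(\Gamma;\R^{n+1}),\qquad \calB=C^{k,\alpha}_1\cap C^k_{1,\mathrm H}(M;\R^{n+1}).
\]
We need two properties of the Banach space $\calB$. The norm of $F\in\calB$ bounds $(1+r)^{j-1}|\nabla^jF|$ for $j\le2$. As $\tau\to\infty$, the maps $\tau^{-1}F(\tau\,\cdot)$ converge in $C^2_{\rm loc}$ to the $1$-homogeneous extension of a map $\tr F\in\calX$, and $\tr:\calB\to\calX$ is bounded and linear.

Call $F$ \emph{admissible} if $F$ and this extension are embeddings and $F(M)$ is an expander. The space $\ACE=\ACE^{k,\alpha}_n(M)$ consists of the admissible maps, two being identified when they have the same trace and the same image. The trace induces the boundary map $\Pi:\ACE\to\calX$.

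\begin{theorem}[{Bernstein--Wang \cite[Theorems 1.1 and 7.1, Corollary 1.2]{BW21}}]\label{thm:BW}
The space $\ACE$ is a smooth Banach manifold, and $\Pi$ is a smooth Fredholm map of index $0$. Moreover:
\begin{enumerate}
\item[(a)] Near each point of $\ACE$, representatives can be chosen by a smooth map into $\calB$.
\item[(b)] Countably many charts cover $\ACE$, in each of which $\Pi$ has the form $(z,\kappa)\mapsto(z,\Psi(z,\kappa))$, with $\kappa$ in a finite-dimensional space.
\item[(c)] The critical values of $\Pi$ form a set of first category.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Bernstein \cite[Theorem 1.4]{Ber}}]\label{thm:B}
Let $\Sigma_0,\Sigma_1$ be expanders that are $C^2$-asymptotic to cones with $C^2$ links. If the Hausdorff distance between $\Sigma_0\cap\partial B_R$ and $\Sigma_1\cap\partial B_R$ is $o(w(R))$ as $R\to\infty$, then $\Sigma_0$ and $\Sigma_1$ agree outside a ball.
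\end{theorem}

\subsection{Pointwise estimates}
A \emph{pair} $(F_0,F_1)\in\calB\times\calB$ consists of two admissible maps with the same trace $\varphi$. Write $\Sigma_i=F_i(M)$. The common asymptotic cone has link $\Gamma_\varphi$, which we identify with $\Gamma$ through $\varphi/|\varphi|$. Choose a unit normal $\nu$ of the cone, and let $\nu_i$ be the corresponding normal on the end of $\Sigma_i$.

\emph{All constants below, including those in $O(\cdot)$, are uniform in a neighbourhood of a given pair.} Estimates are stated for $r\geq R_0$, where $R_0$ is uniform in the same sense and is enlarged when necessary.

For small $t$, and for all pairs in a small enough neighbourhood, $\sqrt t\,\Sigma_i$ is $C^2$-close in $\{\frac14<r<4\}$ to the cone of the given pair. Together with \eqref{eq:exp}, this gives on the end of $\Sigma_i$
\begin{equation}\label{eq:geo}
|A|+|x^\perp|\le Cr^{-1},\qquad |\nabla r|^2=1+O(r^{-4}),\qquad \calH^{n-1}(\Sigma_i\cap\partial B_R)\le CR^{n-1}.
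\end{equation}
It also shows that the signed distance $d$ to $\Sigma_0$ is smooth near the end of $\Sigma_1$, with $|D^2d|\le Cr^{-1}$, and that the nearest point projection $\pi$ maps this end diffeomorphically onto an end of $\Sigma_0$. For $x$ in the end of $\Sigma_1$ we write
\[
u=d(x),\qquad y=\pi(x),\qquad N=Dd(x)=\nu_0(y),\qquad\text{so that}\quad x=y+uN.
\]

Finally, cover the link by finitely many small cylinders. In each of them, after a rotation, $\sqrt t\,\Sigma_i$ is a graph
\[
X_i(\xi,t)=(\xi,f_i(\xi,t)),\qquad \xi\in\Omega,\quad 0<t\le t_0,
\]
over a ball $\Omega\subset\R^n$. We arrange that the cylinders over smaller concentric balls $\Omega'$ still cover. The $f_i$ are bounded in $C^2$ and solve graphical mean curvature flow out of the same cone, so
\begin{equation}\label{eq:graph}
|Df_i|+|D^2f_i|+|\partial_tf_i|\le C,\qquad f_0(\cdot,0)=f_1(\cdot,0).
\end{equation}

From now on $\nabla$ and $\Delta$ refer to $\Sigma_1$, and $L=\Delta+\frac12\ip{x}{\nabla\,\cdot\,}-\frac12$.

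\begin{lemma}\label{lem:eq}
We have $|u|+|\nabla u|+|\nabla^2u|\le Cr^{-1}$ and
\begin{equation}\label{eq:Lu}
|Lu|\le C\big(r^{-2}|u|+r^{-1}|\nabla u|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:graph}, $|f_1-f_0|\le Ct$. Taking $t=r^{-2}$ and scaling back gives $|u|\le Cr^{-1}$. The bounds on $D^2d$ and $A$ give $|\nabla^2u|\le Cr^{-1}$. For $\delta\leq1$, Taylor's formula along geodesics gives
\begin{equation}\label{eq:int}
|\nabla u(x)|\le 2\delta^{-1}\sup|u|+\delta\sup|\nabla^2u|,
\end{equation}
with suprema over the intrinsic $\delta$-ball about $x$. The case $\delta=1$ bounds $\nabla u$.

Since $\Sigma_1$ is an expander and $\ip xN=u+\ip yN$,
\[
Lu=\Delta_{\R^{n+1}}d+\tfrac12\ip yN-D^2d(\nu_1,\nu_1).
\]
If $\kappa_j$ are the principal curvatures of the expander $\Sigma_0$ at $y$, then
\[
\Delta_{\R^{n+1}}d=\sum_j\frac{\kappa_j}{1+u\kappa_j}=-\tfrac12\ip yN+O(r^{-2}|u|).
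\]
Moreover $D^2d(N,\cdot)=0$, and the part of $\nu_1$ orthogonal to $N$ has length $|\nabla u|$. Hence $|D^2d(\nu_1,\nu_1)|\le Cr^{-1}|\nabla u|^2$.
\end{proof}

\begin{theorem}\label{thm:pt}
The function $\hat u=u/w$ satisfies
\begin{equation}\label{eq:hat}
|\hat u|+r|\nabla\hat u|\le C.
\end{equation}
There is a continuous function $a$ on $\Gamma_\varphi$, its trace at infinity, such that $\hat u(x)\to a(\theta)$ as $|x|\to\infty$ and $x/|x|\to\theta$. As an element of $C^0(\Gamma)$, it depends continuously on the pair.
\end{theorem}

\begin{proof}
Put $q=\frac14+\frac{n+1}{2r^2}$, so that $\nabla w=-qw\nabla r^2$. By \eqref{eq:exp} and \eqref{eq:geo}, we have $\Delta r^2+\frac12\ip x{\nabla r^2}=2n+r^2$ and $|\nabla r^2|^2=4r^2+O(r^{-2})$. Therefore
\[
w^{-1}Lw=-q(2n+r^2)+4r^2q^2-\tfrac12+O(r^{-2})=O(r^{-2}).
\]
It follows that, for every function $h$,
\begin{equation}\label{eq:conj}
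w^{-1}L(wh)=\Delta h-\tfrac12\ip x{\nabla h}+O\big(r^{-2}|h|+r^{-1}|\nabla h|\big).
\end{equation}

\emph{Step 1: $\hat u$ is bounded.} By Lemma \ref{lem:eq}, $Pu=0$ for an operator $P=L+\ip b{\nabla\,\cdot\,}+c$ with $|b|+|c|\le Cr^{-2}$. Let $\bar u=(1-m/r)w$. For $r\ge\max(R_0,2m)$, \eqref{eq:conj} gives
\[
w^{-1}P\bar u\le-\frac m{2r}|\nabla r|^2+\frac Cr,
\]
with $C$ independent of $m$. Fix $m$ so large that the right side is negative. Then enlarge $R_0$ so that $R_0\geq 2m$ and the zeroth order coefficient $c-\frac12$ of $P$ is negative. For a uniform constant $C'$ we have $|u|\le C'\bar u$ on $\{r=R_0\}$, and both functions tend to $0$ at infinity. By the maximum principle, $|u|\le C'\bar u\le C'w$.

\emph{Step 2: the backward heat equation.} In particular $|u|\le Cr^{-3}$, so \eqref{eq:int} with $\delta=r^{-1}$ gives $|\nabla u|\le Cr^{-2}$. Also $|\nabla u|\le Cw(r|\hat u|+|\nabla\hat u|)$. Using each of these bounds once in the last term of \eqref{eq:Lu}, we deduce from \eqref{eq:conj} that
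\begin{equation}\label{eq:shr}
\big|\Delta\hat u-\tfrac12\ip x{\nabla\hat u}\big|\le C\big(r^{-2}|\hat u|+r^{-1}|\nabla\hat u|\big).
\end{equation}
In one of the graph charts, after decreasing $t_0$, define the bounded function
\[
Z(\xi,t)=\hat u\big(t^{-1/2}X_1(\xi,t)\big),
\]
and let $g$ be the metric induced by $X_1(\cdot,t)$. The chain rule gives
\[
\partial_tZ+\Delta_gZ=t^{-1}\big(\Delta\hat u-\tfrac12\ip x{\nabla\hat u}\big)+t^{-1/2}\ip{\partial_tX_1}{\nabla\hat u}.
\]
Here $r$ is comparable to $t^{-1/2}$, and $|DZ|$ to $t^{-1/2}|\nabla\hat u|$. So \eqref{eq:graph} and \eqref{eq:shr} imply
\[
|\partial_tZ+g^{ij}\partial_{ij}Z|\le C(|Z|+|DZ|)\qquad\text{on }\Omega\times(0,t_0].
\]
By \eqref{eq:graph} and interpolation, the coefficients $g^{ij}$ are uniformly elliptic, Lipschitz in $\xi$ and $\frac12$-H\"older in $t$.

Thus, in the time variable $-t$, the function $Z$ solves a uniformly parabolic linear equation with uniformly continuous leading coefficients and bounded lower order coefficients. The slice $t=0$ is the \emph{final} time. For such equations, the interior estimate bounds the $W^{2,1}_p$ norm of $Z$ on $\Omega'\times(0,t_0/2]$ by $C\sup|Z|$ \cite[Chapter VII]{Lie}. For $p>n+2$, the Sobolev embedding \cite[Lemma II.3.3]{LSU} then gives, on this set,
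\[
|DZ|\le C,\qquad |Z(\xi,t)-Z(\xi,t')|\le C|t-t'|^{1/2}.
\]
With $t=r^{-2}$, the first inequality completes \eqref{eq:hat}. The second shows that $Z$ extends continuously to $t=0$, and the values there at points of the link define $a$. For $t>0$, the function $Z(\cdot,t)$ depends continuously on the pair. The convergence as $t\to0$ is uniform in the pair, so the same holds for $Z(\cdot,0)$, and hence for $a$.
\end{proof}

\begin{corollary}\label{cor:uc}
If $a\equiv0$, then $\Sigma_0=\Sigma_1$.
\end{corollary}

\begin{proof}
In this case $u=o(w)$. So every point of $\Sigma_i\cap\partial B_R$ lies within $o(w(R))$ of $\Sigma_{1-i}$. As $|\nabla r|\ge\frac12$ on both ends, it lies within $o(w(R))$ of $\Sigma_{1-i}\cap\partial B_R$. By Theorem \ref{thm:B}, the two expanders agree outside a ball. They are real analytic, and they have no compact components because $\Delta r^2\geq 2n$ on an expander. Hence they coincide.
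\end{proof}

\section{The relative entropy and its first variation}\label{sec:ent}

Given a pair and a large radius $R$, put
\[
S_R=\Sigma_1\cap\partial B_R,\qquad K_1=\Sigma_1\cap\bar B_R,\qquad K_0=\Sigma_0\setminus\pi(\Sigma_1\setminus\bar B_R).
\]
Thus $K_1$ and $K_0$ are compact, with boundaries $S_R$ and $\pi(S_R)$. Define
\[
G(R)=\calE(K_1)-\calE(K_0).
\]
Every error term below is controlled by the following consequence of \eqref{eq:geo}:
\begin{equation}\label{eq:err}
e^{R^2/4}\,w(R)\,\calH^{n-1}(\Sigma_i\cap\partial B_R)\le CR^{-2}.
\end{equation}
For instance, $\pi$ moves each point by at most $Cw$, so $K_0$ and $\Sigma_0\cap B_R$ differ only inside the shell $\{|r-R|\le Cw(R)\}$. By the coarea formula and \eqref{eq:err},
\begin{equation}\label{eq:G}
G(R)=\calE(\Sigma_1\cap B_R)-\calE(\Sigma_0\cap B_R)+O(R^{-2}).
\end{equation}

\begin{lemma}\label{lem:flux}
Let the pair $(F_0,F_1)$ and the radius $R$ be $C^1$ functions of a parameter $s$. Denote $s$-derivatives by dots, and put $\Lambda=\|\dot F_0\|_\calB+\|\dot F_1\|_\calB+|\dot R|/R$. Then
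\begin{equation}\label{eq:flux}
\frac{dG}{ds}=-\frac1{2R^n}\int_{S_R}\hat u\,\ip{\dot F_1}{\nu_1}\,d\calH^{n-1}+O(\Lambda R^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
After rescaling $s$ we may assume $\Lambda\le1$ at the parameter considered. Let the points $x\in S_R$ move with velocity
\[
V=\dot F_1+\frac{R\dot R-\ip x{\dot F_1}}{|x^\top|^2}\,x^\top,
\]
which keeps them on $\Sigma_1\cap\partial B_R$. Then $|V|\le CR$ and $\ip V{\nu_1}=\ip{\dot F_1}{\nu_1}$. Let $\eta_i$ be the outer unit conormal of $K_i$. Both $K_i$ are stationary for $\calE$, so the first variation consists of boundary terms:
\begin{equation}\label{eq:fv}
\frac{dG}{ds}=\int_{S_R}e^{|x|^2/4}\ip{\eta_1}V\,d\calH^{n-1}-\int_{\pi(S_R)}e^{|y|^2/4}\ip{\eta_0}{\dot y}\,d\calH^{n-1}.
\end{equation}

\emph{Comparison of the velocities.} Differentiating $x=y+uN$ gives
\begin{equation}\label{eq:V}
V=\dot y+\dot uN+u\dot N.
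\end{equation}
Write $\dot y=\dot F_0+T$ with $T$ tangent to $\Sigma_0$. Then $|\dot N|\le|\nabla^{\Sigma_0}\dot F_0|+|A||T|\le C+C|T|/R$. The part of \eqref{eq:V} tangent to $\Sigma_0$ gives $|T|\le CR+|u||\dot N|$. Together these show that $|\dot N|\le C$. Since $\eta_0\perp N$, the term $\dot u$ disappears when we pair \eqref{eq:V} with $\eta_0$:
\begin{equation}\label{eq:vel}
\ip{\eta_0}{\dot y}=\ip{\eta_0}V+O(w).
\end{equation}

\emph{Comparison of the conormals and weights.} By \eqref{eq:hat}, $|\nabla u|\le CRw$, so $|\nabla u|^2=O(w/R)$. As $N=\nu_1+O(|\nabla u|)$, for a unit vector $e$ tangent to $\Sigma_1$ we have
\[
D\pi(e)=e-(\partial_eu)N-u\,D_eDd=e-(\partial_eu)\nu_1+O(w/R).
\]
Thus $D\pi:T_x\Sigma_1\to T_y\Sigma_0$ preserves inner products up to $O(w/R)$. It follows that $\pi|_{S_R}$ has Jacobian $1+O(w/R)$, and that
\[
\eta_0=\eta_1-(\partial_{\eta_1}u)\nu_1+O(w/R).
\]
Also $|x|^2-|y|^2=2u\ip yN+u^2=O(w/R)$ by \eqref{eq:geo}, so the two weights in \eqref{eq:fv} have ratio $1+O(w/R)$.

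Now pull the second integral in \eqref{eq:fv} back to $S_R$. Using \eqref{eq:vel} and $|V|\le CR$, we obtain
\[
\frac{dG}{ds}=e^{R^2/4}\int_{S_R}\Big((\partial_{\eta_1}u)\ip V{\nu_1}+O(w)\Big)\,d\calH^{n-1}.
\]
By \eqref{eq:geo} and \eqref{eq:hat}, $\partial_{\eta_1}u=-\frac R2w\hat u+O(w/R)$. Substituting this and applying \eqref{eq:err} gives \eqref{eq:flux}.
\end{proof}

\begin{theorem}\label{thm:dE}
For every pair, the limit \eqref{eq:rel} exists, is finite, and equals $\lim_{R\to\infty}G(R)$. Along a $C^1$ path of pairs with traces $\varphi(s)$, it is a $C^1$ function of $s$, and
\begin{equation}\label{eq:dE}
\frac d{ds}\calE_{\Sigma_0,\Sigma_1}=\ell(\dot\varphi),\qquad\text{where}\quad \ell(\psi)=-\frac12\int_{\Gamma_\varphi}a\,\frac{\ip\psi\nu}{|\varphi|}\,d\calH^{n-1}.
\end{equation}
The functional $\ell\in\calX^*$ depends continuously, in norm, on the pair. It vanishes only if $\Sigma_0=\Sigma_1$.
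\end{theorem}

\begin{proof}
First fix the pair and vary $R$. Lemma \ref{lem:flux} gives $G'(R)=O(R^{-3})$, so $G(R)$ converges. By \eqref{eq:G}, its limit is \eqref{eq:rel}.

Written as an integral over $\Gamma$, the functional $\ell$ has a density in $C^0(\Gamma;\R^{n+1})$ that is a non-vanishing multiple of $a\nu$. By Theorem \ref{thm:pt}, this density depends continuously on the pair, and hence so does $\ell$. If $\ell=0$, then $a\equiv0$ because $\calX$ is dense in $C^0(\Gamma;\R^{n+1})$, and Corollary \ref{cor:uc} gives $\Sigma_0=\Sigma_1$.

Now fix $R$ and vary the pair over a compact interval of parameters. The right side of \eqref{eq:flux} is bounded uniformly in $R$ and $s$. As $R\to\infty$ we have $R^{-1}S_R\to\Gamma_\varphi$ in $C^1$, while $\hat u\to a$, $\nu_1\to\nu$ and $R^{-1}\dot F_1\to\dot\varphi/|\varphi|$ uniformly on $S_R$. So the right side converges to $\ell(\dot\varphi)$ for each $s$. Integrating in $s$ and using bounded convergence proves \eqref{eq:dE}.
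\end{proof}

\section{Generic uniqueness}\label{sec:gen}

An expander is \emph{locally entropy minimising} if each compact piece of it minimises $\calE$ among Lipschitz chains mod $2$ with the same boundary. In codimension one, this amounts to minimising among boundaries of sets of finite perimeter.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $\alpha\in(0,1)$. Let $\calN\subset C^{k,\alpha}(\Gamma;\R^{n+1})$ be the set of $\varphi$ that have two distinct preimages under $\Pi$ with vanishing relative entropy.
\begin{enumerate}
\item The regular values of $\Pi$ in $\calN$ form a set of codimension $1$: they lie in a countable union of embedded $C^1$ hypersurfaces.
\item The set $\calN$ is of first category.
\item The set of $\varphi$ with more than one locally entropy minimising preimage is contained in $\calN$, and so is of first category.
\end{enumerate}
\end{theorem}

\begin{remark}
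The proof never uses that the two members of a pair have the same model $M$. One may therefore replace $\ACE$ by a disjoint union of countably many such spaces, with their links identified with $\Gamma$. Up to diffeomorphism there are only countably many compact manifolds with boundary parametrised by $\Gamma$, so this covers all topological types at once.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) We first cover the regular points of $\Pi$ by countably many branches. This needs a short argument, since $\calX$ is not separable. Take a chart as in Theorem \ref{thm:BW}(b), and a ball $B$ from a countable basis of the $\kappa$-space. Let $O_B$ be the union of all open product sets $W\times B$ in the chart that $\Pi$ maps diffeomorphically onto open sets. Since $\Pi$ preserves $z$, it is injective on $O_B$, and so maps $O_B$ diffeomorphically onto an open set. By the inverse function theorem, every regular point of the chart lies in some $O_B$. We obtain countably many smooth local inverses $\sigma_j:U_j\to\ACE$ of $\Pi$ whose images contain all regular points.

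Fix $i,j$, and define $e(\varphi)=\calE_{\sigma_i(\varphi),\sigma_j(\varphi)}$ on $U_i\cap U_j$. By Theorem \ref{thm:BW}(a), the two branches are locally represented by a smooth family of pairs. Let $\ell_\varphi$ be the corresponding functional in \eqref{eq:dE}. For small $\psi$, Theorem \ref{thm:dE} gives
\[
e(\varphi+\psi)-e(\varphi)=\int_0^1\ell_{\varphi+s\psi}(\psi)\,ds.
\]
As $\ell_\varphi$ is continuous in $\varphi$, the function $e$ is $C^1$ with differential $\ell_\varphi$. This differential is non-zero wherever $\sigma_i(\varphi)\ne\sigma_j(\varphi)$. By the implicit function theorem,
\[
\calN_{ij}=\{\varphi\in U_i\cap U_j:\ e(\varphi)=0,\ de(\varphi)\ne0\}
\]
is an embedded $C^1$ hypersurface or is empty. Every regular value in $\calN$ lies in some $\calN_{ij}$.

(2) Each $\calN_{ij}$ is locally closed and has empty interior, so it is nowhere dense. The remaining points of $\calN$ are critical values, which form a set of first category by Theorem \ref{thm:BW}(c).

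(3) Suppose both members of a pair are locally entropy minimising. Consider the ribbon
\[
T_R=\{x-\lambda uN:\ x\in S_R,\ 0\le\lambda\le1\},
\]
which joins $\partial K_1$ to $\partial K_0$. Its width is at most $Cw(R)$, so $\calE(T_R)\le CR^{-2}$ by \eqref{eq:err}. For $i=0,1$, the chain $K_{1-i}+T_R$ has the same boundary as $K_i$, whence $\calE(K_i)\le\calE(K_{1-i})+CR^{-2}$. Thus $|G(R)|\le CR^{-2}$, and $\calE_{\Sigma_0,\Sigma_1}=0$ by Theorem \ref{thm:dE}.
\end{proof}

\end{document}
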